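# Long-Run Averages of Recursive Probabilistic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean payoff of a run of a probabilistic pushdown automaton (pPDA) is its long-run average reward per move. Existing algorithms for it need terminating procedure calls to have finite expected duration. We remove this assumption. Averages then need not converge, but we show that the accumulation points of the empirical frequencies almost surely fill one of finitely many polytopes with computable algebraic vertices. Consequently, existence of the mean payoff and threshold questions about its limit inferior and limit superior are decidable in PSPACE for all pPDA. For stateless pPDA, almost-sure existence is decidable in polynomial time. We also show that model checking pPDA against CaRet with arbitrarily nested frequency operators is decidable.

## 1. Introduction

*Probabilistic pushdown automata* (pPDA) model programs that combine coin flips with recursive procedures [EKM04, EY09]. Many such programs are meant to run forever. Their performance is judged by *long-run averages*, such as the share of time spent in a procedure or the energy used per instruction. In a finite Markov chain, these *mean payoffs* exist almost surely and can be read off the bottom strongly connected components (BSCCs).

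**Infinite expected running times.** Long-run averages of pPDA were first analysed in 2005 [EKM05, BEK05]. The method is to cut a run into segments and apply a law of large numbers, which needs the segments to have finite expected length. This already fails for a procedure that calls itself twice with probability 1/2 and returns otherwise. Such a procedure terminates almost surely, but its expected running time is infinite. A single call can then outlast the entire preceding run, and averages may oscillate forever.

To our knowledge, no algorithm was known for deciding whether the mean payoff of a general pPDA exists almost surely, or for computing its limit inferior and limit superior.

**Motivating example.** Consider the following server. Each procedure picks one of its bodies at random, and ε means that it returns.

| Procedure | Bodies and their probabilities |
|---|---|
| `main` | `plan; main` (1/2), `tidy; main` (1/2) |
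| `plan` | `plan; plan` (1/2), `scan` (1/4), `sort` (1/4) |
| `scan` | `scan; scan` (1/2), ε (1/2) |
| `sort` | `sort; sort` (1/2), `log` (1/2) |
| `log` | ε (1) |
| `tidy` | `tidy; tidy` (1/2), ε (1/2) |

What share of its moves does the server spend in `log`? Our results show that this share almost surely has no limit, and that its accumulation points are exactly the numbers in $[0,1/3]$. The share of `tidy`, in contrast, converges to 0. This is so even though `tidy` has the same code as `scan`, has infinite expected running time, and is called in half of all rounds.

**Contributions.** We solve the following problem.

> *Given an arbitrary pPDA, determine the distribution of the set of accumulation points of its long-run frequencies.*

This set is almost surely one of finitely many computable polytopes (Theorem 4.2). Table 1 lists the algorithmic consequences. None of them assumes anything about expected running times.

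| Problem | Result |
|---|---|
| Probability of a mean-payoff constraint (lim inf, lim sup, existence of the limit), jointly with a stair-parity specification [Theorem 4.8] | in PSPACE |
| Almost-sure existence of the mean payoff in stateless pPDA [Corollary 4.10] | in P |
| Quantitative model checking against frequency CaRet [Theorem 5.3] | decidable |

*Table 1. Results of this paper.*

**Techniques and tools.** We start from the approach of Winkler, Gehnen and Katoen [WGK23] to ω-visibly pushdown specifications. They observe a run only at its *steps*, the positions below which the stack never falls again. The steps form a finite Markov chain, the *step chain* of [EKM04]. The deterministic *stair-parity* automata of [LMS04] evaluate acceptance at exactly these positions, so each BSCC of the step chain carries a single verdict.

We show that each BSCC also carries a single polytope. The difficulty is that the steps may have density zero, so all the frequencies are determined by what the step chain skips. We therefore use one state of the BSCC to cut the run into independent, identically distributed branching trees. A balance equation and a growth estimate confine the frequencies to a polytope. A stable limit law and a zero-one law show that every point of the polytope is approached infinitely often. Finally, stair-parity automata let us annotate each position with the truth of formulae about its infinite future without leaving this framework.

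**Related work.** A survey of pPDA is given in [BEKK13]. Discounted averages, which always exist, are treated in [BBHK08]. The grammar in Lemma 3.2 is due to Brázdil, Kiefer, Kučera and Hutařová Vařeková [BKKV15], who use it to bound the tails of running times. For probabilistic vector addition systems, [BKKN15] asks whether limit frequencies exist almost surely, whether they take finitely many values, and whether they can be computed. That paper settles the case of one counter without zero tests and a stable case of two counters, and sets the null-recurrent two-counter case aside. We answer the same three questions for all pPDA.

That occupation times may fail to concentrate under null recurrence is classical; see Lamperti [Lam58]. Type frequencies along the depth-first traversal of *irreducible* critical branching forests were determined by Miermont [Mie08]. The exponents $2^{-k}$ in Lemma 4.5 are familiar from decomposable branching processes [FN76] and positive algebraic systems [BD15]. We prove the multivariate form that we need.

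Frequency LTL on finite Markov chains was studied by Forejt and Krčál [FK15]. Conditioning on future truth values, as in Section 5, goes back to Courcoubetis and Yannakakis [CY95].

**Paper structure.** Section 2 fixes the models. Section 3 introduces step grammars. Section 4 proves the polytope theorem and derives the algorithms for mean payoff. Section 5 treats frequency CaRet, and Section 6 concludes.

## 2. Pushdown Automata and Frequencies

We write $\langle\cdot,\cdot\rangle$ for the scalar product and $|\cdot|$ for the 1-norm. For a matrix $M$, we write $M_{C,D}$ for the submatrix with rows $C$ and columns $D$, and $M_C$ for $M_{C,C}$.

### 2.1. Probabilistic Pushdown Automata

**Definition 2.1 (pPDA).** A *pPDA* $\Delta$ consists of finite sets $Q$ of states and $\Gamma$ of stack symbols, an initial configuration $q_0\bot$, and a finite set $R$ of *rules* $a=(pX\to q\alpha)$ with $p,q\in Q$, $X\in\Gamma$ and $\alpha\in\Gamma^{\le2}$. Each rule has a rational probability $P(a)>0$, and the probabilities of the rules of each *head* $pX$ sum to 1. Rules for $\bot$ have the form $p\bot\to q\bot$ or $p\bot\to qY\bot$. The pPDA is *stateless* if $|Q|=1$.

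In configuration $pX\gamma$, the automaton draws a rule $pX\to q\alpha$ and moves to $q\alpha\gamma$. Runs from $q_0\bot$ are infinite; termination can be modelled by a sink. The *trace* $w\in R^\omega$ of a run is its sequence of rules. A position is a *step* if the stack is never lower at any later position.

The *return probability* $[pXq]$ is the probability that the run from $pX$ empties its stack and does so in state $q$. The *diverge probability* is $[pX{\uparrow}]=1-\sum_q[pXq]$. The return probabilities form the least non-negative solution of

$$[pXq]=\sum_{a=(pX\to q\varepsilon)}\!\!P(a)+\sum_{a=(pX\to rY)}\!\!P(a)[rYq]+\sum_{a=(pX\to rYZ)}\!\!P(a)\sum_{s\in Q}[rYs][sZq]$$

[EKM04, EY09]. They are thus defined by a universal formula of polynomial size over $(\mathbb R,+,\cdot,\le)$. The first-order theory of this structure is decidable, and prenex sentences with a fixed number of quantifier blocks are decidable in PSPACE [Ren92].

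### 2.2. Frequencies and Mean Payoff

**Definition 2.2 (Limit set).** For an infinite word $w$ over a finite alphabet, let $F_n$ be the vector of relative letter frequencies in its first $n$ positions. The *limit set* $\mathrm{Lim}(w)$ is the set of accumulation points of $(F_n)_{n\ge1}$.

The limit set is non-empty and compact, and it does not depend on any finite prefix of $w$. A *reward* is a vector $r\in\mathbb Q^R$. Its lower and upper *mean payoffs* are

$$\underline{\mathrm{MP}}_r=\liminf_n\,\langle r,F_n\rangle=\min_{f\in\mathrm{Lim}(w)}\langle r,f\rangle,\qquad\overline{\mathrm{MP}}_r=\limsup_n\,\langle r,F_n\rangle=\max_{f\in\mathrm{Lim}(w)}\langle r,f\rangle .$$

A *mean-payoff constraint* is a Boolean combination of comparisons among such terms and rational constants. Different terms may use different rewards. For example, $\underline{\mathrm{MP}}_r=\overline{\mathrm{MP}}_r$ says that the mean payoff exists.

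### 2.3. Stair-parity Automata and CaRet

We call a rule $pX\to q\alpha$ a *call*, *internal* or a *return* if $\alpha$ has length 2, 1 or 0, respectively. Every return in a trace matches an earlier call.

A *deterministic visibly pushdown automaton* (DVPA) [AM04] over such an alphabet has finitely many states $S$, an initial state $s_0$, and a finite stack alphabet $\Gamma'$. In state $s$ it acts as follows.

- On a call $a$, it moves to $s'$ and pushes $U'$, where $(s',U')=\delta(s,a)$.
- On an internal letter $a$, it moves to $\delta(s,a)$.
- On a return $a$, it pops the top symbol $U$ and moves to $\delta(s,U,a)$.

Under the *stair-parity* condition given by $\Omega\colon S\to\mathbb N$, it accepts if the least priority seen infinitely often *at steps* is even.

CaRet [AEM04] extends LTL with modalities that follow matching returns and pending callers. We assume that rules are labelled with atomic propositions, and we use CaRet only through the following result.

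**Theorem 2.3 ([AEM04, AAB+07] with [LMS04, Theorem 1]).** *From a CaRet formula one can compute a stair-parity DVPA that accepts exactly its models.*

## 3. Step Grammars

The step chain discards everything between two consecutive steps. To count moves, we keep this information in the form of a derivation tree.

A *grammar* has a finite set $V$ of symbols and a finite alphabet $\Sigma$. For each $x\in V$ it has a probability distribution $p$ over *productions* $x\to a\alpha$ with $a\in\Sigma$ and $\alpha\in V^{\le2}$. The probabilities may be arbitrary reals, and productions of probability zero are ignored. In the random *tree* of $x$, every node independently draws a production, emits the letter $a$, and gets the children $\alpha$. The *yield* lists the emitted letters in preorder.

**Definition 3.1 (Step grammar).** In a *step grammar*, $V$ is partitioned into *step symbols* and *return symbols* such that:

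1. productions of return symbols contain only return symbols, and the trees of return symbols are almost surely finite;
2. each production of a step symbol is $x\to ay$ or $x\to azy$, where $y$ is a step symbol and $z$ is a return symbol.

The root is drawn from an initial distribution on the step symbols.

The tree almost surely has exactly one infinite branch, and its yield is an infinite word. The symbols on this branch form a finite Markov chain, which we call the *step chain*.

For a pPDA $\Delta$, define $\mathcal G_\Delta$ as follows. There is a symbol $x=\langle pXo\rangle$ for each head $pX$ and each *outcome* $o\in Q\cup\{\uparrow\}$ such that $[x]:=[pXo]>0$. It is a step symbol if $o={\uparrow}$. The root is $\langle q_0\bot{\uparrow}\rangle$. Each rule $a$ contributes those of the following productions whose symbols exist.

| Rule $a$ | Productions |
|---|---|
| $pX\to q\varepsilon$ | $\langle pXq\rangle\to a$ |
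| $pX\to rY$ | $\langle pXo\rangle\to a\langle rYo\rangle$ |
| $pX\to rYZ$ | $\langle pXo\rangle\to a\langle rYs\rangle\langle sZo\rangle$ for $s\in Q$, and $\langle pX{\uparrow}\rangle\to a\langle rY{\uparrow}\rangle$ |

The production $x\to a\,y_1\cdots y_j$ has probability $P(a)[y_1]\cdots[y_j]/[x]$.

**Lemma 3.2 ([BKKV15, Section 3]).** *$\mathcal G_\Delta$ is a step grammar whose yield is distributed as the trace of $\Delta$. The nodes with step symbols are exactly the steps.*

*Proof.* Let $\langle pXo\rangle$ stand for the run from $pX$, stopped at the empty stack and conditioned on outcome $o$. After a rule $pX\to rYZ$, the automaton performs a run from $rY$. If this run returns in state $s$, then by the strong Markov property an independent run from $sZ$ follows. The rule and the outcomes of these parts therefore have the stated conditional probabilities. Given their outcomes, the parts are independent conditioned runs. The other rules are handled in the same way, and iterating gives the claim. Runs with an outcome in $Q$ are finite, and a position is a step iff its outcome is $\uparrow$. ∎

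For any grammar, let $M(x,y)$ be the expected number of occurrences of $y$ in the production drawn by $x$. Let $O(x,a)$ be the probability that $x$ emits $a$. Reachability refers to the graph with an edge $x\to y$ whenever $M(x,y)>0$. A *class* is a strongly connected component of this graph, possibly a single symbol without a loop.

Suppose that the symbols of a class $C$ have almost surely finite trees. Then $M_C$ has spectral radius at most 1, since a supercritical irreducible branching process survives with positive probability [AN72, Chapter V]. We call such a class *critical* if the radius equals 1, and *subcritical* otherwise.

**Lemma 3.3.**

1. *Every critical class $C$ has a production $x\to ayz$ with $x,y,z\in C$.*
2. *Let $C$ be a critical class or a BSCC of a step chain. Suppose that the set $D$ of all other symbols reachable from $C$ consists of subcritical classes. Then there is a unique probability vector $u_C$ supported in $C\cup D$ with $u_CM=u_C$. It is positive on all of $C\cup D$.*

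*Proof.* (1) Otherwise $M_C$ is substochastic. As it is irreducible with radius 1, it is then stochastic. So every node in $C$ has a child in $C$, which contradicts finiteness.

(2) By the Perron–Frobenius theorem, $M_C$ has a positive left fixed vector $\ell$, unique up to scaling. The equation forces $u_C$ to be the normalisation of $\big(\ell,\ \ell M_{C,D}(I-M_D)^{-1}\big)$. Expanding the inverse as a geometric series shows positivity. ∎

## 4. Model Checking against Mean-payoff Constraints

In this section we attach a polytope to each BSCC of the step chain, prove that it is the limit set, and turn this into an algorithm.

### 4.1. The Limit Polytope

Fix a step grammar $\mathcal G$ and a BSCC $B$ of its step chain. Let $V_B$ be the set of symbols reachable from $B$.

**Definition 4.1 (Limit polytope).** The *depth* of $x\in V_B$ is the largest number of critical classes met by a path from $B$ to $x$, counting the class of $x$. Let $h$ be the largest depth. If $h\ge1$, the *dominant* classes are the critical classes of depth $h$. If $h=0$, then $B$ is the only dominant class. The *limit polytope* is

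$$\Pi_B=\mathrm{conv}\{\,u_C\,O\mid C\text{ dominant}\,\}.$$

No further critical class is reachable from a dominant class, so Lemma 3.3 provides the vectors $u_C$.

**Theorem 4.2.** *Almost surely, if the step chain enters $B$, then the yield $w$ satisfies $\mathrm{Lim}(w)=\Pi_B$.*

For a pPDA this gives at most $|Q||\Gamma|$ polytopes, each with at most $|Q|^2|\Gamma|$ vertices.

**Example 4.3.** Consider the server of Section 1, with `main` as $\bot$. The step chain has the single state `main`. The critical classes are `plan` and `tidy` at depth 1, and `scan` and `sort` at depth 2. So `scan` and `sort` are dominant. The vector $u_{\mathtt{scan}}$ is concentrated on `scan`, while $u_{\mathtt{sort}}$ puts mass 2/3 on `sort` and 1/3 on `log`. This gives the interval $[0,1/3]$. The unit vector of `tidy` also solves $uM=u$, so this equation alone does not identify the polytope.

### 4.2. Proof of Theorem 4.2

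Fix $b\in B$. If the step chain enters $B$, it almost surely visits $b$. The subtree at the first visit is a tree of $b$, and it yields all but a finite prefix of $w$. We may thus assume that the root is $b$ and that $V=V_B$.

Let $x_0,x_1,\dots$ be the symbols of the nodes in preorder. Let the row vector $N_n$ count the symbols among $x_0,\dots,x_{n-1}$, and let $\Lambda$ be the set of accumulation points of $N_n/n$.

#### 4.2.1. The balance equation

In the long run, symbols are consumed as fast as they are created.

**Lemma 4.4.** *Almost surely, $\mathrm{Lim}(w)=\{fO\mid f\in\Lambda\}$, and every $f\in\Lambda$ satisfies $fM=f$.*

*Proof.* Let $\mathcal F_i$ be generated by the productions at positions $0,\dots,i-1$. Then $x_i$ is $\mathcal F_i$-measurable, and given $\mathcal F_i$ the next production is distributed as a production of $x_i$. Averages of bounded martingale differences tend to 0 almost surely, by Azuma's inequality and the Borel–Cantelli lemma. Hence $F_n-N_nO/n\to0$, which proves the first claim.

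For the same reason, the children of the first $n$ nodes have count vector $N_nM+o(n)$. Call a node *pending* at time $n$ if it is such a child but is not itself among the first $n$ nodes. The pending nodes have count vector $N_nM-N_n+o(n)$. It remains to show that there are only $o(n)$ of them.

Fix $K\ge1$. Let $E_i$ be the event that $x_i$ is a return symbol whose subtree has more than $K$ nodes. Let $\delta_K$ be the maximum, over return symbols, of the probability that the tree has more than $K$ nodes. Then $\delta_K\to0$ as $K\to\infty$, and

$$E_i\in\mathcal F_{i+K},\qquad\mathbb P(E_i\mid\mathcal F_i)\le\delta_K .$$

Applying the martingale law to each residue class modulo $K$ gives $\limsup_n\frac1n\sum_{i<n}\mathbf 1_{E_i}\le\delta_K$ almost surely.

Every pending node other than node $n$ has a left sibling $i\le n$. This sibling carries a return symbol, and its subtree contains node $n$. If $i\le n-K$, then $E_i$ holds. So at most $1+K+\sum_{i<n}\mathbf 1_{E_i}$ nodes are pending. Letting $K\to\infty$ completes the proof. ∎

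If $h=0$, Lemmas 3.3 and 4.4 give $\Lambda=\{u_B\}$, and we are done. From now on let $h\ge1$. We must show that almost surely

$$\Lambda=\mathrm{conv}\{u_C\mid C\text{ dominant}\}.\tag{1}$$

#### 4.2.2. Cutting the run at steps

Let $\mathcal G'$ be the grammar obtained by deleting $b$ from all right-hand sides. Cutting the tree just above each visit of the step chain to $b$ produces independent, identically distributed $\mathcal G'$-trees $T_1,T_2,\dots$ with root $b$. The original preorder traverses them one after the other.

From every state of $B$, the step chain almost surely returns to $b$. So all trees of $\mathcal G'$ are almost surely finite, and its classes inside $B$ are subcritical. The classes of return symbols are unchanged, and all symbols remain reachable from $b$.

The *rank* $k(x)$ is the largest number of critical classes met by a path starting in $x$. In $\mathcal G'$ we have $k(b)=h$. The next lemma describes the large trees of a symbol in terms of its rank. Here $N$ is the vector that counts the symbols of a whole tree.

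**Lemma 4.5.** *Consider a grammar in which the tree of every symbol is almost surely finite. For $\sigma\in\mathbb R_{>0}^V$, put $g_x(t)=1-\mathbb E_x\,e^{-t\langle\sigma,N\rangle}$. Then*

$$\psi_x=\lim_{t\downarrow0}\ g_x(t)\big/t^{2^{-k(x)}}$$

*exists and lies in $(0,\infty)$. Moreover, there are numbers $\lambda_C>0$ for the critical classes, and positive constants $c(\cdot,\cdot)$ and $\kappa_C$ that do not depend on $\sigma$, such that:*

- *(a) If $k(x)=0$, then $\psi_x=\sigma_x+\sum_yM(x,y)\psi_y$.*
- *(b) If $k(x)=k\ge1$, then $\psi_x=\sum_Cc(x,C)\lambda_C$, summed over the critical classes $C$ of rank $k$ reachable from $x$.*
- *(c) If $C$ is critical of rank 1, then $\lambda_C^2=\kappa_C\langle\sigma,u_C\rangle$.*
- *(d) If $C$ is critical of rank $k\ge2$, then $\lambda_C^2=\sum_Dc(C,D)\lambda_D$, summed over the critical classes $D$ of rank $k-1$ reachable from $C$.*

*Proof.* Since trees are finite, $g(t)\to0$ as $t\downarrow0$. Put $\Theta_x=\sum_{a,y,z}p(x\to ayz)\,g_yg_z\ge0$. Conditioning on the first production gives

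$$1-g_x=e^{-t\sigma_x}\big(1-(Mg)_x+\Theta_x\big).$$

For a class $C$, we rearrange this to

$$(I-M_C)\,g_C=\zeta-\Theta_C,\qquad\zeta_x=\sum_{y\notin C}M(x,y)g_y+(e^{t\sigma_x}-1)(1-g_x)\quad(x\in C).\tag{2}$$

We use induction over the classes, from the bottom up. Let $C$ have rank $k$. Put $j=k$ if $C$ is subcritical, and $j=k-1$ if $C$ is critical. The successors of $C$ outside $C$ have rank at most $j$, and one of them has rank $j$ if $j\ge1$. By the induction hypothesis,

$$\zeta=t^{2^{-j}}\big(\zeta^*+o(1)\big),\qquad\zeta^*_x=\sum_{y\notin C,\ k(y)=j}M(x,y)\psi_y+\mathbf 1_{j=0}\,\sigma_x ,$$

where $\zeta^*$ is non-negative and non-zero.

*Case 1: $C$ is subcritical.* The matrix $(I-M_C)^{-1}$ is entrywise positive. By (2), $g_C\le(I-M_C)^{-1}\zeta=O(t^{2^{-k}})$. Hence $\Theta_C=o(t^{2^{-k}})$, and so $\psi_C=(I-M_C)^{-1}\zeta^*>0$. For $k=0$ this is (a). For $k\ge1$ it gives (b), because every critical class of rank $k$ reachable from $C$ is reachable through a successor of rank $k$.

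*Case 2: $C$ is critical.* Put $\tau=t^{2^{-k}}$. Then $\zeta=\tau^2(\zeta^*+o(1))$, and $g_y=O(\tau^2)$ for all successors $y\notin C$. Let $\ell$ and $v$ be positive left and right fixed vectors of $M_C$ with $\langle\ell,v\rangle=1$. Multiplying (2) by $\ell$ yields

$$\langle\ell,\Theta_C\rangle=\langle\ell,\zeta\rangle=\tau^2\big(\langle\ell,\zeta^*\rangle+o(1)\big).\tag{3}$$

As $\ell>0$ and $\Theta\ge0$, we get $\Theta_C=O(\tau^2)$. So $(I-M_C)g_C=O(\tau^2)$ by (2). The kernel of $I-M_C$ is spanned by $v$, so this matrix is injective on the hyperplane orthogonal to $\ell$. Therefore

$$g_C=\lambda(t)\,v+O(\tau^2),\qquad\text{where }\lambda(t)=\langle\ell,g_C\rangle\ge0\text{ tends to }0 .$$

Substituting into the definition of $\Theta$ gives

$$\langle\ell,\Theta_C\rangle=\beta\,\lambda(t)^2+o(\tau^2),\qquad\beta=\sum_{a}\ \sum_{x,y,z\in C}\ell_x\,p(x\to ayz)\,v_yv_z .$$

By Lemma 3.3(1), $\beta>0$. Comparing with (3), we obtain

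$$\lambda(t)/\tau\ \longrightarrow\ \lambda_C:=\sqrt{\langle\ell,\zeta^*\rangle/\beta},\qquad\psi_C=\lambda_C\,v .$$

This proves (b), since $C$ is the only critical class of rank $k$ reachable from $C$. For $k\ge2$, inserting (b) for the successors into $\zeta^*$ proves (d). For $k=1$, let $D$ be the set of symbols strictly below $C$. By (a),

$$\langle\ell,\zeta^*\rangle=\langle\ell,\sigma_C\rangle+\ell M_{C,D}(I-M_D)^{-1}\sigma_D .$$

By the formula in the proof of Lemma 3.3, this is a fixed positive multiple of $\langle\sigma,u_C\rangle$. This proves (c). ∎

#### 4.2.3. The frequencies approach the polytope

Call a symbol *shallow* if its depth is less than $h$, and *deep* otherwise. The symbols of $B$ are shallow, and so are all predecessors of shallow symbols.

**Lemma 4.6.** *Almost surely, every $f\in\Lambda$ vanishes on the shallow symbols.*

*Proof.* Put $\eta=2^{-h}$. Let $Y_i$ be the number of shallow nodes of $T_i$, and let $L_m$ be the total size of $T_1,\dots,T_m$. We bound the $Y_i$ from above and $L_m$ from below.

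The variable $Y_1$ is the size of a tree in the grammar obtained from $\mathcal G'$ by deleting all deep symbols. Depth is constant on classes, so the shallow classes keep their matrices, and $b$ has rank at most $h-1$ in this grammar. Lemma 4.5 with $\sigma=\mathbf 1$ gives

$$\mathbb P(Y_1>y)\le\frac{\mathbb E(1-e^{-Y_1/y})}{1-e^{-1}}=O(y^{-2\eta})\qquad(y\to\infty).$$

Thus $\mathbb E\,Y_1^\gamma<\infty$ for $\gamma=3\eta/2<1$. By subadditivity and the strong law of large numbers, $(Y_1+\dots+Y_{m+1})^\gamma\le\sum_{i\le m+1}Y_i^\gamma=O(m)$ almost surely. Hence

$$Y_1+\dots+Y_{m+1}=O\big(m^{2/(3\eta)}\big).$$

Next, apply Lemma 4.5 to $\mathcal G'$ with $\sigma=\mathbf 1$, and put $y=m^{3/(4\eta)}$. For some $c>0$ and all large $m$,

$$\mathbb P(L_m\le y)\le e\cdot\mathbb E\,e^{-L_m/y}=e\,\big(1-g_b(1/y)\big)^m\le e\cdot\exp(-c\,m^{1/4}).$$

These bounds are summable. So almost surely $L_m>m^{3/(4\eta)}$ for all large $m$.

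If $L_m\le n<L_{m+1}$, the fraction of shallow nodes among the first $n$ is at most $(Y_1+\dots+Y_{m+1})/L_m$. This tends to 0, because $2/3<3/4$. ∎

We can now prove the inclusion "⊆" in (1). Let $f\in\Lambda$, and let $C$ be dominant. Every predecessor of $C$ outside $C$ is shallow, for otherwise $C$ would have depth greater than $h$. Lemmas 4.4 and 4.6 thus give $f_C=f_CM_C$. So $f$ agrees on $C$ with $\mu_Cu_C$ for some $\mu_C\ge0$.

Put $f'=f-\sum_C\mu_Cu_C$. Each $u_C$ vanishes on the shallow symbols and on the other dominant classes. Hence $f'$ is supported in the set $E$ of deep symbols outside the dominant classes, and $f'M=f'$. All classes in $E$ are subcritical, so $M_E$ has spectral radius less than 1, and $f'=0$. Finally, $\sum_C\mu_C=|f|=1$.

#### 4.2.4. The frequencies fill the polytope

Let $S_m$ count the symbols of $T_1,\dots,T_m$. The vectors $S_m/|S_m|$ form a subsequence of $(N_n/n)$. We show that they have a limit law that charges every part of the polytope.

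**Lemma 4.7.** *The vectors $S_m/m^{2^h}$ converge in distribution to a random vector $W\neq0$. The support of $W/|W|$ is $\mathrm{conv}\{u_C\mid C\text{ dominant}\}$.*

*Proof.* We apply Lemma 4.5 to $\mathcal G'$. Let $\mathcal C_h$ be the set of critical classes of rank $h$. For $j<h$, let $\mathcal C_j$ be the set of critical classes of rank $j$ that are reachable from a member of $\mathcal C_{j+1}$. On a path through $h$ critical classes, these classes have ranks $h,h-1,\dots,1$. So $\mathcal C_1$ is exactly the set of dominant classes.

Take independent Lévy variables $Z_C$, that is, $\mathbb E\,e^{-tZ_C}=e^{-\sqrt t}$ for $t\ge0$. They have a strictly positive density on $(0,\infty)$. Going from $j=h$ down to $j=1$, define for $D\in\mathcal C_j$

$$A_D=\begin{cases}c(b,D)&\text{if }j=h,\\ \sum_{C\in\mathcal C_{j+1}}c(C,D)\,W_C&\text{if }j<h,\end{cases}\qquad W_D=A_D^2\,Z_D .$$

Here $c(C,D)=0$ if $D$ is not reachable from $C$. All $A_D$ are almost surely positive. Put $W=\sum_{C\in\mathcal C_1}\kappa_CW_C\,u_C$.

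Fix $\sigma>0$, and let $X_j=\sum_{C\in\mathcal C_j}W_C\lambda_C^2$. By (c), $\langle\sigma,W\rangle=X_1$. Integrating out the variables $Z_D$ with $D\in\mathcal C_j$ gives

$$\mathbb E\,e^{-X_j}=\mathbb E\exp\Big(-\sum_{D\in\mathcal C_j}A_D\lambda_D\Big).$$

The sum on the right equals $X_{j+1}$ if $j<h$, by (d). It equals $\psi_b$ if $j=h$, by (b). Hence $\mathbb E\,e^{-\langle\sigma,W\rangle}=e^{-\psi_b}$. On the other hand,

$$\mathbb E\exp\big(-\langle\sigma,S_m\rangle/m^{2^h}\big)=\big(1-g_b(m^{-2^h})\big)^m\longrightarrow e^{-\psi_b}.$$

This holds for every $\sigma>0$, so the continuity theorem for multivariate Laplace transforms gives the convergence.

Given $(A_C)_{C\in\mathcal C_1}$, the variables $(W_C)_{C\in\mathcal C_1}$ are independent with strictly positive densities on $(0,\infty)$. The normalised weights $\kappa_CW_C/|W|$ therefore have the whole simplex as their support. This proves the second claim. ∎

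Let $U$ be an open ball with rational centre and radius that meets $\mathrm{conv}\{u_C\}$. By Lemma 4.7 and the portmanteau theorem,

$$\liminf_m\ \mathbb P\big(S_m/|S_m|\in U\big)\ \ge\ \mathbb P\big(W/|W|\in U\big)\ >\ 0 .$$

By Fatou's lemma, with positive probability $S_m/|S_m|\in U$ for infinitely many $m$. In that case the sequence $(S_m/|S_m|)$ has an accumulation point in the closure of $U$.

Since $|S_m|\to\infty$, these accumulation points do not depend on any finite number of the independent trees $T_i$. By Kolmogorov's zero-one law, there is an accumulation point in the closure of $U$ with probability 1. There are only countably many balls $U$, and $\Lambda$ is closed. So almost surely $\Lambda\supseteq\mathrm{conv}\{u_C\}$. This proves (1), and Theorem 4.2 follows from Lemma 4.4. ∎

### 4.3. Main Algorithmic Result

**Theorem 4.8.** *Given a pPDA $\Delta$, a stair-parity DVPA $\mathcal D$ over its rules, a mean-payoff constraint $\chi$ and a rational $\theta$, it is decidable in PSPACE whether*

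$$\mathbb P\big(\mathcal D\text{ accepts }w\text{ and }w\models\chi\big)\ \ge\ \theta .$$

*The expectations of $\underline{\mathrm{MP}}_r$ and $\overline{\mathrm{MP}}_r$ can also be compared with $\theta$ in PSPACE.*

*Proof.* We show that each BSCC of a suitable step chain settles both conditions, so that only a reachability probability remains.

**Step 1.** As in [WGK23], we form the product of $\Delta$ and $\mathcal D$. It has states $Q\times S$ and stack symbols $\Gamma\times\Gamma'$, where $\Gamma'$ includes a bottom marker. In head $(p,s)(X,U)$, a rule $a$ of $\Delta$ leads to

- $(q,s')(Y,U')(Z,U)$ if $a=(pX\to qYZ)$ and $\delta(s,a)=(s',U')$;
- $(q,\delta(s,a))(Y,U)$ if $a=(pX\to qY)$;
- $(q,\delta(s,U,a))\,\varepsilon$ if $a=(pX\to q\varepsilon)$.

Probabilities and rewards are inherited from $a$. The product has polynomial size and the same steps as $\Delta$. Let $\mathcal G$ be its step grammar.

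**Step 2.** We determine which return and diverge probabilities are positive. This gives the symbols and productions of $\mathcal G$, and hence its classes and the BSCCs of its step chain.

**Step 3.** A class $C$ of return symbols is critical iff $M_Cv=v$ for some $v>0$. We test this for every class. Depths and dominant classes are then found by longest-path computations in the acyclic graph of classes.

**Step 4.** Consider the runs that enter a BSCC $B$. Almost all of them visit every state of $B$ infinitely often. So $\mathcal D$ almost surely accepts if the least priority in $B$ is even, and almost surely rejects otherwise. By Theorem 4.2, almost all of these runs also satisfy

$$\underline{\mathrm{MP}}_r=\min_{C}\ \langle r,u_CO\rangle,\qquad\overline{\mathrm{MP}}_r=\max_{C}\ \langle r,u_CO\rangle,$$

where $C$ ranges over the dominant classes of $B$. Polynomially many comparisons thus decide $\chi$ on $B$. Call $B$ *good* if both conditions hold.

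**Step 5.** The required probability is that of reaching a good BSCC. The probabilities of reaching a given BSCC form the unique solution of the usual linear system. The two expectations are sums of these probabilities, weighted by the values from Step 4.

Given the return probabilities, the entries of $M$, $O$ and $u_C$ and the reachability probabilities are the unique solutions of polynomially many polynomial equations and inequalities of bounded degree. So each of the polynomially many numerical tests above is an $\exists\forall$-sentence of polynomial size over the reals. By Section 2.1, the whole procedure runs in polynomial space. ∎

Averages are often taken per event, for instance per request, and the events may have density zero. For $\Sigma'\subseteq\Sigma$, let $w{\restriction}\Sigma'$ be the subsequence of $w$ consisting of its letters in $\Sigma'$.

**Corollary 4.9.** *Consider the runs that enter a BSCC $B$. Either $w{\restriction}\Sigma'$ is almost surely finite, or $\mathrm{Lim}(w{\restriction}\Sigma')$ almost surely equals a fixed polytope. For $\mathcal G_\Delta$, this polytope is computable.*

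*Proof.* The first case applies if no symbol of $V_B$ can emit a letter of $\Sigma'$. Otherwise, delete from $V_B$ all symbols from which no such letter can be derived. They are return symbols, because $B$ is strongly connected. Deleting them leaves a step grammar and does not change $w{\restriction}\Sigma'$.

In the new grammar, each $u_CO$ gives positive mass to $\Sigma'$, by the positivity in Lemma 3.3(2). Restricting to $\Sigma'$ and renormalising is therefore continuous near the new limit polytope. This map sends the convex hull of the $u_CO$ onto the convex hull of their images. The claim follows from Theorem 4.2. ∎

### 4.4. Implications for Stateless Automata

For a stateless pPDA, let $q_X$ be the probability that $X$ is eventually popped. It is decidable in polynomial time whether $q_X=0$ and whether $q_X=1$ [EY09]. We show that no further numerical information about the $q_X$ is needed to detect oscillation.

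**Corollary 4.10.** *For a stateless pPDA and a reward $r$, it is decidable in polynomial time whether the mean payoff exists almost surely.*

*Proof.* The two tests above give the graph of $\mathcal G_\Delta$. We identify return symbols with stack symbols. We first show that $q_X=1$ for all $X$ reachable from a critical class $C$; a closely related spectral bound appears in [ESY12].

Let $J$ be the Jacobian of the right-hand side of the system in Section 2.1, evaluated at $q$. On return symbols, $M(X,Y)=J(X,Y)\,q_Y/q_X$. So $J_C$ is similar to $M_C$ and has a positive left fixed vector $\ell$. The vector $d=\mathbf 1-q\ge0$ satisfies

$$d_X=(Jd)_X+\sum_{a=(X\to YZ)}P(a)\,d_Yd_Z .$$

Multiply by $\ell_X$ and sum over $X\in C$. This shows that $d_Yd_Z=0$ for every rule $X\to YZ$ with $X\in C$. By Lemma 3.3(1), some symbol of $C$ therefore has $q=1$. This property passes to all successors, which proves the claim.

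On symbols with $q_X=1$, the entries of $M$ and $O$ are rational and can be read off the rules. So criticality can be tested by linear programming, and the vectors $u_C$ of dominant critical classes are obtained by linear algebra. By Theorem 4.2, the mean payoff exists almost surely iff, for every reachable BSCC with $h\ge1$, the number $\langle r,u_CO\rangle$ is the same for all dominant classes $C$. ∎

## 5. Model Checking against Frequency CaRet

So far, the reward of a position depended only on its rule. We now count the positions that satisfy a temporal formula, whose truth may depend on the entire past and future.

**Definition 5.1 (Frequency CaRet).** *Frequency CaRet* extends CaRet by the formulae $\underline{\mathrm{fr}}(\varphi)\sim\theta$ and $\overline{\mathrm{fr}}(\varphi)\sim\theta$, where $\varphi$ is again a frequency CaRet formula, $\theta$ is rational, and ${\sim}\in\{<,\le,\ge,>\}$. The two terms denote the limit inferior and the limit superior of the fraction of positions $i<n$ that satisfy $\varphi$.

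The truth of these new formulae does not depend on the current position. For example, let $\bigcirc^a$ be the CaRet modality that leads from a call to its matching return. Then

$$\overline{\mathrm{fr}}(\mathit{call}\wedge\mathit{pre}\wedge\neg{\bigcirc^a}\mathit{post})\le0.01$$

bounds the long-run density of calls that violate a total-correctness specification.

For CaRet formulae $\varphi_1,\dots,\varphi_d$, the *annotated trace* adds to each position a vector in $\{0,1\}^d$ that records which formulae hold there.

**Lemma 5.2.** *Given $\Delta$ and $\varphi_1,\dots,\varphi_d$, one can compute a step grammar with real algebraic probabilities whose yield is distributed as the annotated trace.*

*Proof.* Add a bit $\mu$, the *mark*, to each letter. By Theorem 2.3, there is a stair-parity DVPA for the formula "$\varphi_j$ holds at all marked positions". We run these $d$ automata in parallel as one DVPA with priority functions $\Omega_1,\dots,\Omega_d$. Its *verdict* on a word is the vector of the $d$ acceptance bits. The annotation of position $i$ is then the verdict on the trace with only position $i$ marked.

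We decorate the tree of $\mathcal G_\Delta$ with finite information that determines this verdict.

**Step 1: Colours.** The colour of a node summarises the unmarked yield of its subtree.

- The yield of a return node is a well-matched word followed by one return. Its colour is the map $c\colon S\times\Gamma'\to S$ that gives the state after this word, from the state and top stack symbol before it.
- The yield of a step node is an infinite word without unmatched returns, so the stack below it is irrelevant. Its colour is the map $c\colon S\to\{0,1\}^d$ that gives the verdict on this word from each state.

**Step 2: Contexts.** The context of a step node is the state $s$ of the unmarked run at its position. The context of a return node is a triple $(s,U,K)$. Here $s$ and $U$ are the state and top stack symbol of the unmarked run at its position. The map $K\colon S\to\{0,1\}^d$ gives the verdict on the rest of the trace, as a function of the state in which the node's yield is left. A mark inside this yield does not affect $K$, since it cannot change the stack below $U$.

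Let $c^\mu$ be the colour of a node when its own position carries the bit $\mu$. In the table, $s'$ is the state reached by reading $(a,\mu)$ in state $s$, and $U'$ is the symbol pushed if $a$ is a call. The last column uses $\mu=0$.

| Node | Production | $c^\mu(s,U)$ or $c^\mu(s)$ | Contexts of the children |
|---|---|---|---|
| return | $x\to a$ | $\delta(s,U,(a,\mu))$ | none |
| return | $x\to ay$ | $c_y(s',U)$ | $y$: $(s',U,K)$ |
| return | $x\to ayz$ | $c_z(c_y(s',U'),U)$ | $y$: $(s',U',K(c_z(\cdot,U)))$; $z$: $(c_y(s',U'),U,K)$ |
| step | $x\to ay$ | $c_y(s')$ | $y$: $s'$ |
| step | $x\to azy$ | $c_y(c_z(s',U'))$ | $z$: $(s',U',c_y)$; $y$: $c_z(s',U')$ |

The last two rows use that a stair-parity condition ignores finitely many steps. The annotation of a node is $K(c^1(s,U))$ for a return node and $c^1(s)$ for a step node.

Thus the production and the children's colours determine the node's colour. Together with the node's context, they also determine its annotation and the children's contexts.

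**Step 3: The grammar.** Let $\pi(x,c)$ be the probability that the tree of $x$ has colour $c$. The new symbols are the triples of a symbol $x$, a colour $c$ with $\pi(x,c)>0$, and a context. For each production $x\to a\,y_1\cdots y_j$ and all colours $c_1,\dots,c_j$ with $c^0=c$, such a triple has a production of probability

$$p(x\to a\,y_1\cdots y_j)\ \frac{\pi(y_1,c_1)\cdots\pi(y_j,c_j)}{\pi(x,c)} .$$

Its annotated letter and the contexts of its children are given by Step 2. If $x_0$ is the old root, the new root is $(x_0,c,s_0)$ with probability $\pi(x_0,c)$.

The subtrees of the children of a node are independent. So the displayed number is the conditional probability of the production and the children's colours, given the node's colour. Given all these colours, the subtrees are independent, each conditioned on its own colour. By induction, every finite top part of the new tree has the same law as in the decorated tree of $\mathcal G_\Delta$. Return trees remain almost surely finite, since they are conditioned on events of positive probability.

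**Step 4: Computing $\pi$.** For return symbols, $\pi$ is the least non-negative solution of

$$\pi(x,c)=\sum p(x\to a\,y_1\cdots y_j)\,\pi(y_1,c_1)\cdots\pi(y_j,c_j),$$

where the sum ranges over the productions and colours with $c^0=c$. Indeed, the $n$-th iterate from zero sums over the trees with at most $n$ levels. These numbers are therefore algebraic and computable.

For step symbols we use the step chain. The word between two consecutive steps induces a map $S\to S$. Given the current step symbol, the pair of this map and the next step symbol is independent of the past. Its distribution is computable from the values just obtained. Hence the step symbol, paired with the composition $m\colon S\to S$ of all maps so far, is a finite Markov chain.

Started in $(x,\mathrm{id})$, this chain almost surely enters a BSCC and visits all its states infinitely often. Then bit $j$ of $c(s)$ is 1 iff the minimum of $\Omega_j(m(s))$ over the states $(y,m)$ of this BSCC is even. So the BSCC determines the colour, and $\pi(x,c)$ is a reachability probability in a finite chain with computable algebraic entries. ∎

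**Theorem 5.3.** *For every pPDA and every frequency CaRet formula $\varphi$, the probability that the trace satisfies $\varphi$ is a computable algebraic number. In particular, qualitative and quantitative model checking are decidable.*

*Proof.* List the frequency subformulae as $\xi_1,\dots,\xi_m$, inner ones first. Let $\varphi_j$ be the argument of $\xi_j$, and let $\varphi_0=\varphi$. For $\beta\in\{0,1\}^m$, obtain the CaRet formula $\varphi_j^\beta$ from $\varphi_j$ by replacing each outermost $\xi_i$ with the constant $\beta_i$. Apply Lemma 5.2 to all the formulae $\varphi_j^\beta$.

Consider a BSCC $B$ of the resulting step chain. By Theorem 4.2, the lower and upper frequencies of every $\varphi_j^\beta$ are almost surely constant on the runs entering $B$. These constants are computable as in Steps 3 and 4 of Theorem 4.8.

The formula $\varphi_j^\beta$ depends only on $\beta_1,\dots,\beta_{j-1}$ when $j\ge1$. If these are the true values of $\xi_1,\dots,\xi_{j-1}$, then $\varphi_j^\beta$ and $\varphi_j$ hold at the same positions. So we can compute the almost-sure truth values of $\xi_1,\dots,\xi_m$ on $B$ one after the other. Call the resulting vector $\beta(B)$.

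On almost all runs entering $B$, the formula $\varphi$ holds iff the first letter is annotated with $\varphi_0^{\beta(B)}$. The required probability is thus a finite sum over root symbols, first productions and BSCCs. Each summand is a product of an initial probability, a production probability and a reachability probability in the step chain. ∎

## 6. Conclusion

We have determined the long-run frequencies of pPDA without any assumption on expected running times. A BSCC of the step chain fixes the whole set of accumulation points, and this set is spanned by the critical classes that lie deepest in the call structure. This puts mean-payoff constraints in PSPACE. Combined with stair-parity determinisation, it also makes frequency CaRet decidable.

Several questions remain. We have not tried to optimise the procedure for frequency CaRet, and its exact complexity is open. Our rewards are bounded, so rewards that grow with the stack are not covered. Finally, it would be useful to know how the fraction of time spent near each point of the limit polytope behaves along a single run.
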